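\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\ALC}{\ensuremath{\mathcal{ALC}}}
\newcommand{\ALCO}{\ensuremath{\mathcal{ALCO}}}
\newcommand{\TwoExp}{\textsc{2ExpTime}}
\newcommand{\ThreeExp}{\textsc{3ExpTime}}
\newcommand{\Amf}{\mathfrak{A}}
\newcommand{\Bmf}{\mathfrak{B}}
\newcommand{\Tmf}{\mathfrak{T}}
\newcommand{\Omc}{\mathcal{O}}
\newcommand{\Dmc}{\mathcal{D}}
\newcommand{\Kmc}{\mathcal{K}}
\newcommand{\Tmc}{\mathcal{T}}
\newcommand{\mn}[1]{\mathsf{#1}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\at}{\mathrm{at}}
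\newcommand{\due}{\mathrm{due}}
\newcommand{\opt}{\mathrm{opt}}

\title{Separability and Conservative Extensions in \ALCO:\\
A Short Proof of \ThreeExp-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jung, Lutz, Pulcini, and Wolter proved that projective weak separability with
signature and projective conservative extensions are \ThreeExp-complete in the
description logic \ALCO. We give a simpler, self-contained proof of both
bounds. For the lower bound, we use one nominal as the endpoint of a yardstick
of double exponential length. Computations can then be written down without any
addresses or counters, and seven schemata of concept inclusions take the place
of three nested counters. As in the original, the lower bound covers the
non-projective case. For the upper bound, we work with finite models and need
no more automata theory than the subset construction on finite trees.
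\end{abstract}

\section{Introduction}

Concept learning, query by example, and the generation of referring expressions
all ask for a formula that tells positive from negative examples in a knowledge
base (KB)~\cite{LH10,FJLPW19,JLPW22}. Whether such a formula exists is the
\emph{separability} problem. In its \emph{weak} form, the KB has to entail the
formula at all positive examples and at no negative one. In its
\emph{projective} form, the formula may use fresh concept names as helpers.

Once the formula is confined to a given signature, weak separability becomes a
close relative of a problem from ontology engineering. An extension of an
ontology is \emph{conservative} if it has no new consequences in the old
signature. Deciding this is \TwoExp-complete in the description logic (DL)
\ALC\ and remains so with inverse roles and number
restrictions~\cite{GLW06,LWW07}. Jung, Lutz, Pulcini, and Wolter~\cite{JLPW21}
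discovered that nominals cost a further exponential: in \ALCO, the projective
versions of both problems are \ThreeExp-complete. Later work on logics with
nominals has studied interpolants~\cite{AJMOW23,JKW26}, which correspond to a
stronger form of separability. We know of no other proof of their theorem.

In this paper, we give a simpler one. We start with the lower bound. It is
proved in~\cite{JLPW21} by encoding the computations of an alternating Turing
machine in trees that carry three nested counters. The first addresses the bits
of the second, the second addresses tape cells and the bits of the third, and
the third counts configurations. About sixty lines of concept inclusions
maintain the counters and detect errors in them, and the machine is simulated
on top of this. Our trees carry only the computation. If all leaves of a tree
have the same depth, then all paths that lead from one element to a nominal
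have the same length, in any structure bisimilar to the tree. We use this to
let the ontology \emph{measure} the distance to the nominal, each of the
exponentially many digits being checked by its own element. Two cells are then
compared because they are the right distance apart, and no addresses are
needed. The counter is not part of the tree, so there are no counting errors to
detect.

We then turn to the upper bound. The proof in~\cite{JLPW21} uses infinite
forest models, saturated models, and two-way alternating parity automata with
projection, and it treats conservative extensions by a separate reduction. We
view both problems as instances of one question and show that it depends only
on finite models of exponential treewidth. It then amounts to comparing the
languages of ordinary automata on finite trees. The only results that we use
without proof are the compactness theorem and the simulation of deterministic
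time by alternating space~\cite{CKS81}.

Several ingredients come from earlier work. Letting the extended ontology guess
a defect in a computation tree is due to Ghilardi, Lutz, and
Wolter~\cite{GLW06}. From~\cite{JLPW21} we take the idea of making many
branches meet in one nominal, and the link between helper names and functional
bisimulations. It is known that an alternating automaton can verify the digits
of its distance to the end of the input by parallel processes, see Bedn\'arov\'a
et al.~\cite[Section~6]{BGRY16}. Our yardstick transfers this technique to
ontologies, using the familiar carry-save counter. Describing structures with
boundedly many variables and running automata on the descriptions is
standard~\cite{Cou90,KV00}.

\section{Preliminaries}\label{sec:prelim}

We use standard DL notation~\cite{BHLS17}. \emph{\ALCO-concepts} are built from
$\top$, $\bot$, concept names, and nominals $\{c\}$, with $c$ an individual
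name, using $\neg$, $\sqcap$, and $\exists r$, with $r$ a role name. The other
connectives and $\forall r$ are abbreviations. Empty conjunctions are $\top$
and empty disjunctions are $\bot$. \emph{\ALC-concepts} contain no nominals. An
\emph{ontology} is a finite set of concept inclusions (CIs) $C\sqsubseteq D$. A
\emph{KB} $\Kmc=(\Omc,\Dmc)$ consists of an ontology and a finite set of facts
$A(a)$ and $r(a,b)$ that mentions all individual names in $\Omc$. Structures
$\Amf$, extensions $C^\Amf$, models, and entailment are defined as usual,
without the unique name assumption. A \emph{signature} is a set of concept,
role, and individual names, and $\sig(X)$ is the set of names in $X$.

Let $\Sigma$ be a signature. A partial function $f$ from $\dom(\Bmf)$ to
$\dom(\Amf)$ is a \emph{functional $\Sigma$-bisimulation} if for all $u$ in its
domain,
\begin{itemize}
\item $u$ and $f(u)$ satisfy the same concept names and nominals over $\Sigma$,
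and
\item for each $r\in\Sigma$, $f$ is defined on all $r$-successors of $u$ and
maps them onto the set of $r$-successors of $f(u)$.
\end{itemize}
By induction on concepts, $u$ and $f(u)$ then satisfy the same concepts over
$\Sigma$.

Let $\sub(\Omc)$ be the set of subconcepts in $\Omc$. An \emph{$\Omc$-type} is
a set $t\subseteq\sub(\Omc)$ that, read as a truth assignment, respects
$\top,\bot,\neg,\sqcap$ and makes $C\to D$ true for all $C\sqsubseteq
D\in\Omc$. In a model of $\Omc$, the concepts from $\sub(\Omc)$ that are true
at an element $d$ form a type $\tp(d)$. The following converse is again an
immediate induction.

\begin{lemma}\label{lem:types}
Assign an $\Omc$-type $t_d$ to each element $d$ of $\Amf$, and suppose that
\begin{enumerate}
\item a concept name or nominal from $\sub(\Omc)$ is in $t_d$ iff it is true at
$d$;
\item a concept $\exists r.D\in\sub(\Omc)$ is in $t_d$ iff $D\in t_e$ for some
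$r$-successor $e$ of $d$.
\end{enumerate}
Then $\Amf$ is a model of $\Omc$ and $t_d=\tp(d)$ for all $d$.
\end{lemma}

We write $t\to_r t'$ if $D\in t'$ implies $\exists r.D\in t$, for all $\exists
r.D\in\sub(\Omc)$. A set $\Tmc$ of $\Omc$-types is \emph{coherent} if every
nominal in $\sub(\Omc)$ is in exactly one member of $\Tmc$, and whenever
$\exists r.D\in t\in\Tmc$, there is a $t'\in\Tmc$ with $t\to_r t'$ and $D\in
t'$. The types realized in a model of $\Omc$ form a coherent set.

We describe finite structures by conjunctive queries that reuse variables. For
a finite signature $\Theta$, \emph{$k$-terms} are given by
\[
\varphi ::= \top \mid r(x,y) \mid \varphi\wedge\varphi \mid
\exists x{:}U.\,\varphi ,
\]
where $x,y$ are among $k$ fixed variables, $r\in\Theta$, and the \emph{label}
$U$ is a set of concept and individual names from $\Theta$. Suppose that a term
has no free variables and that each individual name from $\Theta$ is in the
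label of exactly one quantifier occurrence. Then the term \emph{describes} a
$\Theta$-structure. Its elements are the quantifier occurrences, concept and
individual names are interpreted according to the labels, and each atom
$r(x,y)$ gives an $r$-edge between the quantifiers that bind $x$ and $y$. The
next lemma is proved in the appendix by unraveling to finite depth.

\begin{lemma}\label{lem:width}
Let $\Omc$ be an ontology, $\Theta=\sig(\Omc)$, $o\in\Theta$ an individual
name, and $C$ a concept whose role and individual names are in $\Theta$. If $C$
is true at $o$ in some model of $\Omc$, then it is true at $o$ in a model of
$\Omc$ whose $\Theta$-reduct is described by a $k$-term, for
$k=2^{|\sub(\Omc)|}+2$.
\end{lemma}

\section{Weak Separability and Conservative Extensions}\label{sec:problems}

We recall the two problems from~\cite{JLPW21}. A \emph{helper name} is a
concept name that does not occur in the input.

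\begin{definition}
Let $\Kmc$ be an \ALCO-KB, $P$ and $N$ non-empty sets of individual names from
$\Kmc$, and $\Sigma\subseteq\sig(\Kmc)$. An \ALCO-concept $C$ \emph{separates}
$(\Kmc,P,N)$ if $\Kmc\models C(a)$ for all $a\in P$ and $\Kmc\not\models C(b)$
for all $b\in N$. \emph{Projective \ALCO-separability with signature} asks,
given $\Kmc,P,N,\Sigma$, whether some concept over $\Sigma$ and helper names
separates $(\Kmc,P,N)$.
\end{definition}

\begin{definition}
For \ALCO-ontologies $\Omc$ and $\Omc'$, the union $\Omc\cup\Omc'$ is a
\emph{projective conservative extension} of $\Omc$ if $\Omc$ entails every CI
over $\sig(\Omc)$ and helper names that $\Omc\cup\Omc'$ entails. Equivalently,
every concept over these names that is satisfiable w.r.t.\ $\Omc$ is
satisfiable w.r.t.\ $\Omc\cup\Omc'$.
\end{definition}

The \emph{non-projective} versions disallow helper names. The following example
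shows the effect of a nominal that our lower bound exploits.

\begin{example}
Let $\Omc=\{A\sqsubseteq\exists r.\top\}$ and $\Omc'=\{A\sqsubseteq\exists
r.\{c\}\sqcap\exists r.\exists r.\{c\}\}$. The concept $A\sqcap\forall
r.\exists r.\top\sqcap\forall r.\forall r.\forall r.\bot$ is satisfiable
w.r.t.\ $\Omc$. It makes all maximal paths have length two, so no element can
be reached both in one step and in two. It is thus unsatisfiable w.r.t.\
$\Omc\cup\Omc'$, although it does not mention $c$.
\end{example}

For the upper bound, we treat both problems at once.
\begin{center}
\fbox{\begin{tabular}{@{\,}l@{\;\;}p{0.76\textwidth}@{\,}}
{\small PROBLEM}: & Witness existence\\
{\small INPUT}: & \ALCO-ontologies $\Omc_1,\Omc_2$, a signature $\Sigma$, and
an individual name $o$, with
$\Sigma\cup\{o\}\subseteq\sig(\Omc_1)\cap\sig(\Omc_2)$\\
{\small QUESTION}: & Is there a \emph{witness}, that is, a concept over
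$\Sigma$ and helper names that is true at $o$ in some model of $\Omc_1$, but in
no model of $\Omc_2$?
\end{tabular}}
\end{center}
Let $o$ be fresh. Then $\Omc\cup\Omc'$ fails to be a projective conservative
extension of $\Omc$ iff there is a witness for
$\Omc_1=\Omc\cup\{\{o\}\sqsubseteq\top\}$, $\Omc_2=\Omc_1\cup\Omc'$, and
$\Sigma=\sig(\Omc)$. For separability, turn $\Kmc$ into an ontology $\Omc_\Kmc$
by writing facts as $\{a\}\sqsubseteq A$ and $\{a\}\sqsubseteq\exists
r.\{b\}$. Then $\neg C$ separates $(\Kmc,P,\{b\})$ iff $C$ is a witness for
\[
\Omc_1=\Omc_\Kmc\cup\{\{o\}\sqsubseteq\{b\}\},\qquad
\Omc_2=\Omc_\Kmc\cup\{\{o\}\sqsubseteq\textstyle\bigsqcup_{a\in P}\{a\}\}.
\]
Finally, $(\Kmc,P,N)$ is separable iff $(\Kmc,P,\{b\})$ is for every $b\in N$,
since we can take the conjunction of the separating concepts. It thus suffices
to decide witness existence.

\section{A Model-Theoretic Criterion}\label{sec:criterion}

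Fix an input $\Omc_1,\Omc_2,\Sigma,o$, and let $\Theta=\sig(\Omc_1)$ and
$k=2^{|\sub(\Omc_1)|}+2$. In this section, types are $\Omc_2$-types. Following
\cite{JLPW21}, we ask whether some model of $\Omc_2$ has a functional
bisimulation to a given model $\Amf$ of $\Omc_1$. All that matters about such a
bisimulation is the set $X_t$ of elements of $\Amf$ to which it sends elements
of type $t$. The conditions on these sets can themselves be written as an
ontology.

For a type $t$, let $\at(t)$ be the conjunction of the concept names and
nominals over $\Sigma$ that are in $t$ and the negations of those that are not.
For a coherent set $\Tmc$, the ontology $\Omc_\Tmc$ uses fresh concept names
$X_t$ and fresh individual names $c_t$. It contains, for all $t\in\Tmc$ and
with $t'$ ranging over $\Tmc$:
\begin{align}
X_t&\sqsubseteq\at(t) \tag{C1}\\
X_t&\sqsubseteq\forall r.\textstyle\bigsqcup\{X_{t'}\mid t\to_r t'\}
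  &&\text{for } r\in\Sigma \tag{C2}\\
X_t&\sqsubseteq\exists r.\textstyle\bigsqcup\{X_{t'}\mid t\to_r t',\ D\in t'\}
  &&\text{for } r\in\Sigma \text{ and } \exists r.D\in t \tag{C3}\\
X_t&\sqsubseteq\{c_t\} &&\text{if $t$ contains a nominal} \tag{C4}\\
\{o\}&\sqsubseteq X_t &&\text{if } \{o\}\in t. \tag{C5}
\end{align}
A structure is \emph{covered} if its $\Theta$-reduct can be expanded to a model
of $\Omc_\Tmc$ for some coherent $\Tmc$.

\begin{theorem}\label{thm:criterion}
The following conditions are equivalent:
\begin{enumerate}
\item there is a witness;
\item some model of $\Omc_1$ whose $\Theta$-reduct is described by a $k$-term
is not covered;
\item some finite model of $\Omc_1$ is not covered.
\end{enumerate}
\end{theorem}

\begin{proof}
``$1\Rightarrow 2$''. Let $C$ be a witness. By Lemma~\ref{lem:width}, $C$ is
true at $o$ in a model $\Amf$ of $\Omc_1$ whose $\Theta$-reduct is described by
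a $k$-term. Suppose that $\Amf$ is covered, by $\Tmc$ and sets
$X_t\subseteq\dom(\Amf)$. Define $\Bmf$ on the domain
\[
\{(d,t)\mid t\in\Tmc,\ d\in X_t\}\ \cup\ \{(*,t)\mid t\in\Tmc,\ X_t=\emptyset\}.
\]
Every type in $\Tmc$ occurs as a second component, and by (C4), a type that
contains a nominal occurs exactly once. We can thus interpret the concept and
individual names of $\Omc_2$ according to the second component. Helper names
are interpreted according to the first component, and are false if it is $*$.
Put an $r$-edge from $(d,t)$ to $(d',t')$ iff $t\to_r t'$ and, in case that
$r\in\Sigma$ and $d\neq *$, also $(d,d')\in r^\Amf$.

Lemma~\ref{lem:types} applies to the second components: a concept $\exists
r.D\in t$ has a suitable successor at $(d,t)$ by (C3) if $r\in\Sigma$ and
$d\neq *$, and by coherence otherwise. So $\Bmf$ is a model of $\Omc_2$. By
(C1) and (C2), the map $(d,t)\mapsto d$, for $d\neq *$, is a functional
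bisimulation for $\Sigma$ and the helper names. By (C5), it sends $o^\Bmf$ to
$o^\Amf$. Hence $C$ is true at $o$ in $\Bmf$, a contradiction.

``$2\Rightarrow 3$'' is trivial.

``$3\Rightarrow 1$''. Suppose that there is no witness, and let $\Amf$ be a
finite model of $\Omc_1$. For each element $d$, take a helper name $Y_d$ and
interpret it as $\{d\}$. Define $\at(d)$ like $\at(t)$, using the concept names
and nominals over $\Sigma$ that are true at $d$. Let $E$ be the conjunction,
over all $d$, of
\[
Y_d\to\Bigl(\at(d)\sqcap\bigsqcap_{d'\neq d}\neg Y_{d'}\sqcap
\bigsqcap_{r\in\Sigma}\Bigl(\bigsqcap_{(d,d')\in r^\Amf}\exists r.Y_{d'}
\ \sqcap\ \forall r.\bigsqcup_{(d,d')\in r^\Amf}Y_{d'}\Bigr)\Bigr).
\]
The concept $Y_{o^\Amf}$ and all concepts $\forall r_1\cdots\forall r_j.E$ with
$j\geq 0$ and $r_i\in\Sigma$ are true at $o$ in $\Amf$. No finite conjunction
of them is a witness. By compactness, they are therefore all true at $o$ in one
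model $\Bmf$ of $\Omc_2$. Each $u$ reachable from $o^\Bmf$ along roles in
$\Sigma$ then satisfies exactly one $Y_d$. Setting $f(u)=d$ gives a functional
$\Sigma$-bisimulation with $f(o^\Bmf)=o^\Amf$.

Let $\Tmc$ be the set of types realized in $\Bmf$ and $X_t=\{f(u)\mid
u\in\dom(f),\ \tp(u)=t\}$. Then (C1)--(C3) hold because $f$ is a bisimulation
and $(u,u')\in r^\Bmf$ implies $\tp(u)\to_r\tp(u')$. We can satisfy (C4)
because a type with a nominal is realized only once, and (C5) holds because
$f(o^\Bmf)=o^\Amf$. So $\Amf$ is covered.
\end{proof}

\section{The Complexity of Weak Separability in \ALCO}\label{sec:complexity}

We can now state the result to be proved.

\begin{theorem}[Jung, Lutz, Pulcini, and Wolter~\cite{JLPW21}]\label{thm:main}
In \ALCO, both projective separability with signature and the problem of
deciding projective conservative extensions are \ThreeExp-complete.
\end{theorem}

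We also recover the refinements noted in~\cite{JLPW21}. Hardness holds in the
non-projective case too. It needs only one role name, one nominal, and
singleton sets $P$ and $N$, and the ontology being extended is an
\ALC-ontology. The upper bound also holds for conservativity relative to a
given $\Sigma\subseteq\sig(\Omc)$, since witness existence admits any such
$\Sigma$.

\subsection{Lower Bound}

An alternating Turing machine (ATM) $M$ has states $Q=Q_\exists\uplus
Q_\forall$, a tape alphabet $\Gamma$ with blank $\square$, and transitions
$\Delta\subseteq Q\times\Gamma\times Q\times\Gamma\times\{-1,+1\}$. A
configuration is accepting if its state is existential and some successor is
accepting, or its state is universal and all successors are accepting. Every
language decidable in deterministic time $T$, for $T$ at least linear, is
accepted by an ATM in space $O(\log T)$~\cite{CKS81}. After adding a step
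counter and hard-wiring the input, we obtain the following \ThreeExp-hard
problem. Given $n\geq 1$ in unary and an ATM $M$ whose computations from cell
$0$ of the blank tape are all finite and stay within the cells
$0,\dots,2^{2^n}-1$, decide whether $M$ accepts the blank tape. We may assume
that no transition enters the initial state $q_0$, and that the only one
leaving it is $\tau_0=(q_0,\square,q_1,\square,+1)$.

Fix $M$ and $n$. We use a single role name $r$, to which all successors and
paths refer, and a single nominal $\{c\}$.

\paragraph{The yardstick.}
Consider a binary counter with digits $0,1,2$ in which a carry moves one
position per step. Let $\beta\oplus\gamma=(\beta\bmod
2)+\lfloor\gamma/2\rfloor$. For $i,\ell\geq 1$, define
\[
z_0(\ell)=2,\qquad z_i(1)=0,\qquad z_i(\ell+1)=z_i(\ell)\oplus z_{i-1}(\ell).
\]
Position $0$ supplies one new carry in each step, and passing a carry on
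preserves the value. Hence
\[
\textstyle\sum_{i\geq 1}z_i(\ell)\,2^{i-1}=\ell-1 .
\]
Let $m=2^n+1$. If $z_m$ were always $0$, then so would be all higher digits,
and the sum would be bounded. So there is a least $L$ with $z_m(L)\neq 0$. The
recurrence gives $z_m(L)=1$, and the sum gives $L>2^{m-1}=2^{2^n}$. The exact
value of $L$ plays no role.

We read concept names $I_0,\dots,I_n$ as the bits of a number, the
\emph{index} of an element, and write $[i]$ for the conjunction of literals
saying that the index is $i$. The concept $I_j'=(I_j\leftrightarrow
\bigsqcup_{j'<j}I_{j'})$ gives bit $j$ of the index minus one. For $j\leq n$
and $\alpha\in\{0,1,2\}$, take the CIs
\begin{gather}
I_j\sqsubseteq\forall r.(\mn{Same}\to I_j),\qquad
\neg I_j\sqsubseteq\forall r.(\mn{Same}\to\neg I_j),\label{ci:same}\\
I_j'\sqsubseteq\forall r.(\mn{Less}\to I_j),\qquad
\neg I_j'\sqsubseteq\forall r.(\mn{Less}\to\neg I_j),\label{ci:less}\\
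(D_0\sqcup D_1)\sqcap[0]\sqsubseteq\bot,\label{ci:zero}\\
D_\alpha\sqcap\neg[0]\sqsubseteq B_\alpha\sqcup
\bigsqcup_{\beta\oplus\gamma=\alpha}
\bigl(\exists r.(\mn{Same}\sqcap D_\beta)\sqcap
      \exists r.(\mn{Less}\sqcap D_\gamma)\bigr),\label{ci:digit}
\end{gather}
where $B_0$ abbreviates $\exists r.\{c\}$, and $B_1$ and $B_2$ abbreviate
$\bot$. CIs~\eqref{ci:same} and~\eqref{ci:less} say that successors in
$\mn{Same}$ keep the index and successors in $\mn{Less}$ decrement it, modulo
$2^{n+1}$.

An element has \emph{height} $h\in\mathbb{N}$ if all maximal paths from it have
length $h$. Its successors then have height $h-1$. Consequently, all paths from
it to a given element have the same length, which we call their
\emph{distance}.

\begin{lemma}\label{lem:yardstick}
Let $\Bmf$ be a model of \eqref{ci:same}--\eqref{ci:digit}, and let $u\in
D_\alpha^\Bmf$ have a height and index $i\geq 1$. Then $c^\Bmf$ is reachable
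from $u$, at a distance $\ell\geq 1$ with $z_i(\ell)=\alpha$.
\end{lemma}

\begin{proof}
We use induction on the height. If $u$ satisfies $B_\alpha$, then $\ell=1$ and
$\alpha=0=z_i(1)$. Otherwise, $u$ has a successor $v\in D_\beta^\Bmf$ of index
$i$ and a successor $v'\in D_\gamma^\Bmf$ of index $i-1$, with
$\beta\oplus\gamma=\alpha$. By induction, $c^\Bmf$ is at a distance $\ell'\geq
1$ from $v$, and $\beta=z_i(\ell')$. Moreover, $\gamma=z_{i-1}(\ell')$. For
$i=1$ this is~\eqref{ci:zero}. For $i>1$ it holds by induction, because $v'$
has the same height as $v$ and thus the same distance to $c^\Bmf$. Hence
$\alpha=z_i(\ell'+1)$.
\end{proof}

\paragraph{Computations as words.}
Let $\Lambda=\Gamma\uplus\Delta$ be the set of \emph{letters}. We write a
computation as a sequence of blocks of $L$ letters, one block per configuration
and without separators. The scanned cell is represented by the transition taken
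and every other cell by its symbol. The word ends just before the scanned cell
of the halting configuration.

The \emph{content} of a cell is its symbol $a$, or the pair $(q,a)$ if it is
scanned in state $q$. It is determined by three letters $\lambda,\mu,\nu$ of
the previous block, namely those for the cell and its two neighbors. Let $a$ be
$\mu$ if $\mu\in\Gamma$, and the symbol written by $\mu$ otherwise. If
$\lambda$ is a transition that moves right into state $q$, or failing this,
$\nu$ is one that moves left into $q$, put $F(\lambda,\mu,\nu)=(q,a)$.
Otherwise, put $F(\lambda,\mu,\nu)=a$. For a word $w=w_0\cdots w_p$, define
\[
\due(w)=\begin{cases}
\square & \text{if } p<L,\\
F(w_{p-L},w_{p-L+1},w_{p-L+2}) & \text{if } p\geq L.
\end{cases}
\]
If $w$ is a prefix of the word of a computation, then $\due(w)$ is the content
of the next cell. For $p<L$, this holds by the choice of $\tau_0$. For $p\geq
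L$, note that a triple which crosses a block boundary does no harm, since no
transition moves the head out of its block.

For a content $s$, let $\opt(s)=\{s\}$ if $s\in\Gamma$, and let $\opt(s)$ be
the set of transitions that begin with $s$ if $s\in Q\times\Gamma$. Call $s$
\emph{universal} if $s\in Q_\forall\times\Gamma$. The word $\tau_0$ is a
\emph{play}, and if $w$ is a play and $\lambda\in\opt(\due(w))$, then
$w\lambda$ is a play, called an \emph{extension} of $w$. Thus the plays are the
non-empty prefixes of the words of computations, and there are finitely many. A
play $w$ is \emph{winning} if $\due(w)$ is universal and all its extensions are
winning, or $\due(w)$ is not universal and some extension is winning. Otherwise
it is \emph{losing}. At cells that are not scanned there is exactly one
extension, so $\tau_0$ is winning iff $M$ accepts.

\paragraph{The ontology.}
We use the letters as concept names and set $\Sigma=\Lambda\cup\{r\}$. We
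abbreviate
\[
\mn{Letter}=\bigsqcup_{\lambda\in\Lambda}\lambda,\qquad
Z_\alpha=[m]\sqcap D_\alpha,\qquad
\mn{Next}_s=\begin{cases}
\bigsqcap_{\lambda\in\opt(s)}\exists r.\lambda & \text{if $s$ is universal,}\\
\bigsqcup_{\lambda\in\opt(s)}\exists r.\lambda & \text{otherwise.}
\end{cases}
\]
There is only one kind of defect to look for: a path labeled with a word $w$
whose last element violates $\mn{Next}_{\due(w)}$. The ontology $\Omc_M$
consists of \eqref{ci:same}--\eqref{ci:digit} and, for all contents $s$,
\begin{align}
\mn{Start}&\sqsubseteq\mn{Wait}_\square\sqcup\mn{Seek},\label{ci:start}\\
\mn{Seek}&\sqsubseteq\exists r.\mn{Seek}\sqcup
\bigsqcup_{\lambda,\mu,\nu\in\Lambda}
\Bigl(\lambda\sqcap Z_1\sqcap\exists r.\bigl(\mu\sqcap Z_0\sqcap
\exists r.(\nu\sqcap\mn{Wait}_{F(\lambda,\mu,\nu)})\bigr)\Bigr),\label{ci:seek}\\
\mn{Wait}_s&\sqsubseteq(Z_0\sqcap\exists r.\mn{Wait}_s)\sqcup
(\{c\}\sqcap\mn{Letter}\sqcap\neg\mn{Next}_s).\label{ci:wait}
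\end{align}
Informally, $\mn{Seek}$ walks down to three letters of its choice, $\mn{Wait}$
carries the content they determine to $c$, and $Z_0$ and $Z_1$ certify the
distance. The ontology can be computed in polynomial time. We call its concept
names outside $\Lambda$ \emph{auxiliary}.

\begin{lemma}\label{lem:accept}
If $M$ accepts, then there are a finite tree $\Tmf$ in which $\tau_0$ holds at
the root only, and an \ALC-concept $C$ over $\Sigma$, such that $C$ is true at
the root of $\Tmf$, $C$ implies $\tau_0$, and $C\sqcap\mn{Start}$ is
unsatisfiable w.r.t.\ $\Omc_M$.
\end{lemma}

\begin{proof}
Build a tree of winning plays with root $\tau_0$. The children of $w$ are all
its extensions if $\due(w)$ is universal, and one winning extension otherwise.
Each play satisfies its last letter and no other concept name. Obtain $\Tmf$ by
attaching chains of unlabeled nodes to the leaves so that all leaves have the
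same depth. For a node $v$, let $\at(v)$ be the conjunction of the literals
over $\Lambda$ true at $v$, and put
\[
C_v=\at(v)\sqcap\bigsqcap_{v'\text{ child of }v}\exists r.C_{v'}
\ \sqcap\ \forall r.\bigsqcup_{v'\text{ child of }v}C_{v'} .
\]
Let $C=C_{\tau_0}$. Note that $C_w$ implies $\mn{Next}_{\due(w)}$ for each play
$w$ in $\Tmf$.

Suppose that $e_0$ satisfies $C\sqcap\mn{Start}$ in a model $\Bmf$ of $\Omc_M$.
Because of $C$, the element $e_0$ has a height. Following
\eqref{ci:start}--\eqref{ci:wait} must therefore come to an end. This yields a
path $e_0,\dots,e_p=c^\Bmf$ and a content $s$ such that $e_p$ satisfies
$\mn{Letter}\sqcap\neg\mn{Next}_s$ and one of the following holds:
\begin{enumerate}
\item[(a)] $s=\square$, and $e_0,\dots,e_{p-1}$ satisfy $Z_0$;
\item[(b)] $s=F(\lambda,\mu,\nu)$ for letters $\lambda,\mu,\nu$ true at
$e_j,e_{j+1},e_{j+2}$, respectively, where $j\leq p-2$, $e_j$ satisfies $Z_1$,
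and $e_{j+1},\dots,e_{p-1}$ satisfy $Z_0$.
\end{enumerate}
Again because of $C$, there is a path $v_0,\dots,v_p$ from the root of $\Tmf$
such that each $e_i$ satisfies $C_{v_i}$. As $e_p$ satisfies $\mn{Letter}$, the
node $v_p$ is a play $w=w_0\cdots w_p$, and $w_i$ is the only letter true at
$e_i$.

Now apply Lemma~\ref{lem:yardstick}. In Case~(a), $z_m(\ell)=0$ for
$1\leq\ell\leq p$, and so $p<L$. In Case~(b), $z_m(\ell)=0$ for $1\leq\ell<p-j$
and $z_m(p-j)=1$, and so $j=p-L$. In both cases, $s=\due(w)$. But then $e_p$
satisfies $\mn{Next}_s$ since it satisfies $C_w$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:reject}
Suppose that $M$ does not accept, and let $\Amf$ be any structure and
$d\in\tau_0^\Amf$. Then there are a model $\Bmf$ of $\Omc_M$, an element
$e\in\mn{Start}^\Bmf$ from which all elements of $\Bmf$ are reachable, and a
functional bisimulation $f$ from $\Bmf$ to $\Amf$, for $r$ and all
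non-auxiliary concept names, with $f(e)=d$.
\end{lemma}

\begin{proof}
Take a longest losing play $w=w_0\cdots w_p$ for which $\Amf$ has a path
$d=d_0,\dots,d_p$ with $d_j\in w_j^\Amf$ for all $j$. It exists because
$\tau_0$ is such a play. Let $s=\due(w)$. If $s$ is universal, then some
extension of $w$ is losing, and otherwise all are. Either way, $\mn{Next}_s$ at
$d_p$ would let us prolong the path to a longer losing play. So $d_p$ violates
$\mn{Next}_s$.

We add copies of the path to $\Amf$. The domain of $\Bmf$ consists of
$\dom(\Amf)$, a new element $c^\Bmf$, and all triples $(j,i,X)$ with $0\leq
j<p$, $0\leq i\leq m$, and $X\in\{\mn{Same},\mn{Less}\}$. Let $f$ be the
identity on $\dom(\Amf)$, $f(j,i,X)=d_j$, and $f(c^\Bmf)=d_p$. Each element $u$
satisfies the same non-auxiliary concept names as $f(u)$ and has an edge to
every successor of $f(u)$ in $\dom(\Amf)$. In addition, $(j,i,X)$ has edges to
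\begin{itemize}
\item $c^\Bmf$, if $j=p-1$;
\item $(j+1,i,\mn{Same})$ and, provided that $i\geq 1$, $(j+1,i-1,\mn{Less})$,
if $j<p-1$.
\end{itemize}
Then $f$ is a functional bisimulation as required.

Give $(j,i,X)$ the index $i$, and let it satisfy $X$ and $D_{z_i(p-j)}$. Put
$e_j=(j,m,\mn{Same})$ for $j<p$ and $e_p=c^\Bmf$, and set
\[
\mn{Start}^\Bmf=\{e_0\},\qquad
\mn{Seek}^\Bmf=\{e_j\mid j\leq p-L\},\qquad
\mn{Wait}_s^\Bmf=\{e_j\mid j>p-L\}.
\]
No further auxiliary names hold anywhere. CIs \eqref{ci:same}--\eqref{ci:digit}
hold by the choice of edges and the definition of $z_i$. CI~\eqref{ci:start}
holds because $s=\square$ if $p<L$. By the definition of $L$, the elements
$e_j$ with $p-L<j<p$ satisfy $Z_0$, and $e_{p-L}$ satisfies $Z_1$ if $p\geq L$.
Since $s=\due(w)$, this gives~\eqref{ci:seek}. It also gives~\eqref{ci:wait},
as $e_p$ inherits $\mn{Letter}\sqcap\neg\mn{Next}_s$ from $d_p$. Finally, put
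$e=e_0$ and discard all elements not reachable from $e$. This retains $c^\Bmf$
and does not change the concepts true at the remaining elements.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
In both reductions, acceptance yields a concept without helper names, and
non-acceptance excludes even concepts with helper names. The reductions thus
work in the projective and in the non-projective case.

\emph{Conservative extensions.} Let
\[
\Omc=\{\top\sqsubseteq\forall r.\neg\tau_0,\ \mn{Letter}\sqsubseteq\top\},\qquad
\Omc'=\Omc_M\cup\{\tau_0\sqsubseteq\mn{Start}\},
\]
so that $\sig(\Omc)=\Sigma$. If $M$ accepts, then the concept $C$ from
Lemma~\ref{lem:accept} is satisfiable w.r.t.\ $\Omc$, namely in $\Tmf$, but not
w.r.t.\ $\Omc\cup\Omc'$.

Suppose that $M$ does not accept, and let a concept $E$ over $\Sigma$ and
helper names be true at an element $d$ in a model $\Amf$ of $\Omc$. If
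$d\notin\tau_0^\Amf$, then no element reachable from $d$ satisfies $\tau_0$.
Restrict $\Amf$ to these elements, make all auxiliary names empty, and
interpret $c$ arbitrarily. This gives a model of $\Omc\cup\Omc'$ with $E$ true
at $d$. If $d\in\tau_0^\Amf$, take $\Bmf$, $e$, and $f$ from
Lemma~\ref{lem:reject}. Then $E$ is true at $e$. An element of $\Bmf$ that has
a predecessor is mapped by $f$ to an element that has one, and so it does not
satisfy $\tau_0$. Thus $\Bmf$ is a model of $\Omc$ and
$\tau_0^\Bmf=\{e\}\subseteq\mn{Start}^\Bmf$, so it is also a model of $\Omc'$.
Hence the extension is conservative.

\emph{Separability.} Let
$\Kmc=(\Omc_M,\{\mn{Start}(a),\tau_0(b),A(c)\})$, $P=\{a\}$, and $N=\{b\}$,
with signature $\Sigma$. Here, $A$ is a new concept name that only serves to
mention $c$ in a fact. If $M$ accepts, then $\Kmc\models\neg C(a)$ by
Lemma~\ref{lem:accept}. Interpret $b$ as the root of $\Tmf$, and both $a$ and
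$c$ as one additional element that has an $r$-loop and satisfies $\mn{Start}$,
$\mn{Seek}$, and $A$. This model of $\Kmc$ shows that $\Kmc\not\models\neg
C(b)$, so $\neg C$ separates.

Suppose that $M$ does not accept, and let a concept $E$ over $\Sigma$ and
helper names be false at $b$ in a model $\Amf$ of $\Kmc$. Apply
Lemma~\ref{lem:reject} to $d=b^\Amf$, interpret both $a$ and $b$ as $e$, and
make $A$ true at $c^\Bmf$. We obtain a model of $\Kmc$ in which $E$ is false at
$a$. So $E$ does not separate.
\end{proof}

\subsection{Upper Bound}

We decide Condition~2 of Theorem~\ref{thm:criterion}. It compares the
structures that expand to a model of $\Omc_1$ with those that expand to a model
of some $\Omc_\Tmc$, so one automaton construction serves for both sides. The
automaton guesses a type at each quantifier of a term and checks the conditions
of Lemma~\ref{lem:types}. Its transitions are listed in the appendix. We write
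$\|\Omc\|$ for the size of $\Omc$.

\begin{lemma}\label{lem:automaton}
Let $\Omc$ be an ontology with $\Theta\subseteq\sig(\Omc)$ whose role names are
all in $\Theta$. In time $2^{O(k\|\Omc\|)}$, one can construct a
nondeterministic bottom-up tree automaton that accepts a $k$-term iff it
describes a $\Theta$-structure that can be expanded to a model of $\Omc$.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
By Section~\ref{sec:problems}, it suffices to decide witness existence. Let $n$
be the size of the input. Apply Lemma~\ref{lem:automaton} to $\Omc_1$ and to
every $\Omc_\Tmc$, after adding tautologies to the latter so that it mentions
all of $\Theta$. By Theorem~\ref{thm:criterion}, there is a witness iff some
$k$-term is accepted by the automaton for $\Omc_1$ and by none of the others.

There are at most $2^{2^n}$ coherent sets $\Tmc$, and both $k$ and
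$\|\Omc_\Tmc\|$ are in $2^{O(n)}$. The disjoint union of all the automata thus
has size $2^{2^{O(n)}}$. Let the \emph{profile} of a term be the set of states
that this union can reach at its root. The profile tells us which automata
accept the term, and it can be computed from the top symbol and the profiles of
the immediate subterms. We therefore obtain the profiles of all terms by
starting from those of $\top$ and the atoms and closing under $\wedge$ and the
quantifiers. There are at most triple exponentially many profiles, so this
takes triple exponential time.
\end{proof}

\section{Discussion}

We have reproved the \ThreeExp-completeness theorem of~\cite{JLPW21} by
elementary means. The proof also isolates the source of the additional
exponential. A nominal forces the exponentially many elements that check the
digits of a counter to agree on one distance, and this is all that the lower
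bound needs from it.

The argument of~\cite{JLPW21} passes through a lower bound on the size of
concepts that witness non-conservativity. Ours avoids this step and says
nothing about their size. We also leave open, as does~\cite{JLPW21}, whether
the upper bound holds in the non-projective case. Our proof needs helper names
only for ``$3\Rightarrow 1$'' in Theorem~\ref{thm:criterion}. Without them, one
element may be bisimilar to many elements of $\Amf$, and (C4) is no longer
justified.

\begin{thebibliography}{99}
\small

\bibitem{AJMOW23}
A.~Artale, J.~C. Jung, A.~Mazzullo, A.~Ozaki, and F.~Wolter.
Living without Beth and Craig: Definitions and interpolants in description and
modal logics with nominals and role inclusions.
\emph{ACM Trans.\ Comput.\ Log.}, 24(4):34:1--34:51, 2023.

\bibitem{BHLS17}
F.~Baader, I.~Horrocks, C.~Lutz, and U.~Sattler.
\emph{An Introduction to Description Logic}. Cambridge University Press, 2017.

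\bibitem{BGRY16}
Z.~Bedn\'arov\'a, V.~Geffert, K.~Reinhardt, and A.~Yakary{\i}lmaz.
New results on the minimum amount of useful space. arXiv:1405.2892, 2014.

\bibitem{CKS81}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer.
Alternation. \emph{J.\ ACM}, 28(1):114--133, 1981.

\bibitem{Cou90}
B.~Courcelle.
The monadic second-order logic of graphs I: Recognizable sets of finite graphs.
\emph{Inf.\ Comput.}, 85(1):12--75, 1990.

\bibitem{FJLPW19}
M.~Funk, J.~C. Jung, C.~Lutz, H.~Pulcini, and F.~Wolter.
Learning description logic concepts: When can positive and negative examples be
separated? In \emph{Proc.\ of IJCAI}, 2019.

\bibitem{GLW06}
S.~Ghilardi, C.~Lutz, and F.~Wolter.
Did I damage my ontology? A case for conservative extensions in description
logics. In \emph{Proc.\ of KR}, pages 187--197, 2006.

\bibitem{JKW26}
J.~C. Jung, J.~Ko{\l}odziejski, and F.~Wolter.
Computation and size of interpolants for hybrid modal logics.
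arXiv:2602.15821, 2026.

\bibitem{JLPW21}
J.~C. Jung, C.~Lutz, H.~Pulcini, and F.~Wolter.
Separating data examples by description logic concepts with restricted
signatures. In \emph{Proc.\ of KR}, 2021. Full version: arXiv:2107.05285.

\bibitem{JLPW22}
J.~C. Jung, C.~Lutz, H.~Pulcini, and F.~Wolter.
Logical separability of labeled data examples under ontologies.
\emph{Artif.\ Intell.}, 313, 2022.

\bibitem{KV00}
P.~G. Kolaitis and M.~Y. Vardi.
Conjunctive-query containment and constraint satisfaction.
\emph{J.\ Comput.\ Syst.\ Sci.}, 61(2):302--332, 2000.

\bibitem{LH10}
J.~Lehmann and P.~Hitzler.
Concept learning in description logics using refinement operators.
\emph{Mach.\ Learn.}, 78:203--250, 2010.

\bibitem{LWW07}
C.~Lutz, D.~Walther, and F.~Wolter.
Conservative extensions in expressive description logics.
In \emph{Proc.\ of IJCAI}, 2007.

\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:prelim}}

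\begin{proof}[Proof of Lemma~\ref{lem:width}]
We first pass to a finite model. Take the $(\Omc\cup\{C\sqsubseteq\top\})$-types
realized in the given model as the domain, let $\to_r$ interpret $r$, and
interpret concept and individual names according to the types. By coherence and
Lemma~\ref{lem:types}, this is a finite model $\Amf$ of $\Omc$ with $C$ true at
$o$.

From now on, types are $\Omc$-types. Let $R\subseteq\dom(\Amf)$ contain exactly
one element of each type realized in $\Amf$, and let $\rho(d)$ be the element
of $R$ with the same type as $d$. Call an element \emph{named} if it interprets
an individual name from $\Theta$. A named element is the only one of its type,
and so it is in $R$.

Let $h$ be the role depth of $C$. The elements of $\Amf'$ are the paths
$\pi=d_0r_1d_1\cdots r_jd_j$ in $\Amf$ with $j\leq h$, $d_0\in R$,
$r_1,\dots,r_j\in\Theta$, and $d_1,\dots,d_j$ not named. Such a $\pi$ satisfies
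the same concept names as $d_j$. Individual names from $\Theta$ are interpreted
as in $\Amf$, by paths of length $0$. For every $r\in\Theta$ and $(d_j,d)\in
r^\Amf$, there is an $r$-edge from $\pi$ to $\pi rd$ if this is an element of
$\Amf'$, and to $\rho(d)$ otherwise.

Assign to $\pi$ the type of $d_j$. The $r$-successors of $\pi$ then have
exactly the types of the $r$-successors of $d_j$, so $\Amf'$ is a model of
$\Omc$ by Lemma~\ref{lem:types}. If $j<h$, then the edge for $(d_j,d)$ leads to
a path of length at most $j+1$ that ends in $d$, because $\rho(d)=d$ for named
$d$. By induction on concepts, $\pi$ and $d_j$ thus agree on all subconcepts of
$C$ of role depth at most $h-j$. In particular, $C$ is true at $o$ in $\Amf'$.

It remains to describe $\Amf'$. Use one variable for each element of $R$, and
two more for the paths of odd length and of positive even length. Let $x_\pi$
be the variable for $\pi$, and $U_\pi$ the set of concept and individual names
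from $\Theta$ that hold at $\pi$. Starting from the longest paths, let
$\varphi_\pi$ be the conjunction of
\begin{itemize}
\item $r(x_\pi,x_d)$, for each $r$-edge from $\pi$ to some $d\in R$, and
\item $\exists x_{\pi'}{:}U_{\pi'}.\,(r(x_\pi,x_{\pi'})\wedge\varphi_{\pi'})$,
for each element $\pi'$ of the form $\pi rd$.
\end{itemize}
Prefix $\bigwedge_{d\in R}\varphi_d$ with the quantifiers $\exists x_d{:}U_d$
for all $d\in R$. The resulting term describes the $\Theta$-reduct of $\Amf'$
and has at most $|R|+2\leq k$ variables.
\end{proof}

\section{Proofs for Section~\ref{sec:complexity}}

\begin{proof}[Proof of Lemma~\ref{lem:automaton}]
A state is a triple $(\theta,S,J)$. Here, $\theta$ is a partial map from
variables to $\Omc$-types, $S$ is a set of pairs $(x,\exists r.D)$ with $x$ a
variable and $\exists r.D\in\sub(\Omc)$, and $J$ is a set of nominals from
$\sub(\Omc)$. The transitions are as follows.
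\begin{itemize}
\item At $\top$, go to any state $(\theta,\emptyset,\emptyset)$.
\item At $r(x,y)$, go to any state $(\theta,S,\emptyset)$ such that $\theta$ is
defined on $x$ and $y$, and $S=\{(x,\exists r.D)\mid\exists r.D\in\sub(\Omc),\
D\in\theta(y)\}$.
\item At $\wedge$, go from $(\theta,S_1,J_1)$ and $(\theta,S_2,J_2)$ to
$(\theta,S_1\cup S_2,J_1\cup J_2)$, provided that $J_1\cap J_2=\emptyset$.
\item At $\exists x{:}U$, a step from $(\theta,S,J)$ requires that
$t=\theta(x)$ is defined and agrees with $U$ on the concept and individual
names in $\Theta$, that the existential restrictions in $t$ are exactly those
paired with $x$ in $S$, and that no nominal in $t$ is in $J$. Then remove the
pairs with first component $x$ from $S$, add the nominals in $t$ to $J$, and
replace $\theta$ by any partial map that agrees with it outside $x$.
\end{itemize}
The accepting state has $\theta$ and $S$ empty and all nominals from
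$\sub(\Omc)$ in $J$. The automaton clearly has size $2^{O(k\|\Omc\|)}$ and can
be written down within that time bound.

A run chooses a type $t$ at every quantifier. In an accepting run, $\theta$
maps each variable to the type chosen at the closest quantifier for it above
the current subterm, and is undefined if there is none. In particular, the
whole term has no free variables. The set $S$ lists the existential
restrictions that the atoms in the current subterm make true at its free
variables. The set $J$ lists the nominals in the types chosen within the
subterm, and none may be chosen twice.

Accepting runs thus correspond exactly to assignments of types to the
quantifier occurrences of a term without free variables that agree with the
labels, place each nominal at exactly one occurrence, and satisfy Condition~2
of Lemma~\ref{lem:types}. Given such an assignment, the term describes a
structure. Interpreting the names outside $\Theta$ according to the types
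expands it to a model of $\Omc$, by Lemma~\ref{lem:types}. Conversely, any
expansion to a model of $\Omc$ yields such an assignment, namely $\tp$.
\end{proof}

\end{document}
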